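\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\exdone}{\hfill$\bullet$}
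\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Nilpotent orbits and three labels]{Nilpotent orbits in real symmetric pairs\\ are classified by three labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two standard invariants of a nilpotent orbit in a real symmetric pair, its $\beta$- and $\gamma$-labels, do not determine the orbit. We add a third label and prove that the three together form a complete invariant for every real symmetric pair, and more generally for every real $\Z/m\Z$-graded semisimple Lie algebra. Here the acting group consists of the real points of the degree zero subgroup of the simply connected complex group. We also determine which triples of labels occur and how each orbit splits under the identity component. As a special case, we obtain by hand the $145$ nonzero nilpotent orbits of $(\SL_2(\R))^4$ on $(\R^2)^{\otimes4}$ found by Dietrich, de Graaf, Ruggeri and Trigiante.
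\end{abstract}

\maketitle

\section{Introduction}

\noindent A nilpotent orbit in a complex semisimple Lie algebra is determined by a weighted Dynkin diagram. Similar labels classify the nilpotent orbits of complex symmetric pairs and of real semisimple Lie algebras, see \cite{CM}. For a real symmetric pair $\g=\g_0\oplus\g_1$ the problem is harder. It is also of physical interest, because the nilpotent orbits in $\g_1$ organise the extremal black holes of supergravity models, see \cite{DGRT,RT}. Such an orbit has a $\gamma$-label, recording its complex orbit in $\g_1^c$, and a $\beta$-label, recording its adjoint orbit in $\g$. Examples of types $F_4$ and $D_4$ show that these do not suffice \cite{CGRT,DGRT}.

Dietrich, de Graaf, Ruggeri \& Trigiante \cite{DGRT} gave two methods for split $\g$, both with steps that are not guaranteed to succeed. With computer assistance they found the $145$ nonzero nilpotent orbits of $(\SL_2(\R))^4$ on $(\R^2)^{\otimes4}$. These merge into $101$ orbits under the group of the STU model. L\^e \cite{Le} had earlier reduced the general problem to finding the connected components of semialgebraic sets. Later work uses Galois cohomology: one determines the stabiliser of each complex orbit, with all its components, and then computes its first cohomology set. This approach has been applied to trivectors of $\R^9$ \cite{BGL}, to the non-nilpotent elements of $(\R^2)^{\otimes 4}$ \cite{DGMO}, and to fourvectors of $\R^8$ \cite{DGS}. We are not aware of an earlier system of labels that separates the orbits of all real symmetric pairs. In this paper we provide one, with a proof that involves no case distinctions.

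\subsection{Results and structure of the paper}
Let $\g=\bigoplus_{k\in\Z/m\Z}\g_k$ be a graded real semisimple Lie algebra with $m\geq2$; it need not be split. Put $\zeta=\exp(\pi i/m)$. The complexification $\g^c$ has a second real form
\[\g^\vee=\bigoplus\nolimits_{k=0}^{m-1}\zeta^k\g_k.\]
For $m=2$ this is the well-known $c$-dual $\g_0\oplus i\g_1$. Let $G^c$ be the simply connected group with Lie algebra $\g^c$, and let $G_0^c$, $G$, $G^\vee$ be its connected subgroups with Lie algebras $\g_0^c$, $\g$, $\g^\vee$. The group
\[H=G_0^c(\R)=G_0^c\cap G\]
acts on $\g_1$. We define the \emph{$\beta^\vee$-label} of a nilpotent $e\in\g_1$ to be the $\beta$-label of $\zeta e\in\g^\vee$. Our first main result is the following.

\begin{theorem}\label{main}
For nilpotent $e,e'\in\g_1$ the following are equivalent.
\begin{itemize}
\item[(a)] The elements $e$ and $e'$ are $H$-conjugate.
\item[(b)] They are conjugate in $\g^c$ under each of the groups $G_0^c$, $G$ and $G^\vee$.
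\item[(c)] They have the same $\gamma$-, $\beta$- and $\beta^\vee$-labels.
\end{itemize}
If $m$ is odd, then $G^\vee$ and $\beta^\vee$ can be omitted.
\end{theorem}

Sections \ref{secframe}--\ref{secdih} contain preparations. In Section \ref{secsep} we prove Theorem \ref{main} and show that (b) need not imply (a) for semisimple elements.

Our second main result, in Section \ref{seclist}, completes the classification. A triple of labels occurs if and only if one associated conjugacy class lies in the product of two others (Theorem \ref{exist}). The splitting of an $H$-orbit under any open subgroup of $H$ is given by a character multiplicity (Theorem \ref{split}). For a symmetric pair with $\g$ simple, a triple of labels belongs to at most two orbits of the identity component $H^\circ$. Both criteria apply to all types, but we do not tabulate their output for the exceptional pairs.

In Section \ref{sectab} we list the orbits for an infinite family of orthogonal pairs containing the example of \cite{DGRT}. In that example $H$ has $101$ nonzero nilpotent orbits and $H^\circ$ has $145$. It shows that for $m=2$ one can neither omit $\beta^\vee$ nor replace $H$ by $H^\circ$ in Theorem \ref{main}.

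\section{The mathematical framework}\label{secframe}

\subsection{The grading and the groups}
Let $\varphi$ be the automorphism of $\g^c$ acting on $\g_k^c$ as $\zeta^{2k}$, and let $\sigma$ be complex conjugation with respect to $\g$. They define an action, not necessarily faithful, of the dihedral group
\[D=\langle\varphi,\sigma\mid\varphi^m=\sigma^2=(\varphi\sigma)^2=1\rangle\]
on $\g^c$ and on $G^c$. The fixed algebra of $\varphi\sigma$ is $\g^\vee$. Every element of $D$ is conjugate to a power of an element of
\[\Delta=\{\varphi,\ \sigma,\ \varphi\sigma\}.\]
Superscripts denote fixed points, and $\circ$ denotes the identity component.

By Cartan's fixed point theorem, $G^c$ has a $D$-stable maximal compact subgroup $U$, see \cite[Section 3]{Le}. It is simply connected; let $\fu$ be its Lie algebra. Each $g\in G^c$ has a unique polar decomposition $g=u\exp Y$ with $u\in U$ and $Y\in i\fu$. An element of $D$ that fixes $g$ therefore fixes $u$ and $Y$.

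\subsection{Standard results}
We use the following facts.
\begin{itemize}
\item[(F1)] The fixed group of an automorphism of a compact, connected, simply connected Lie group is connected \cite[Th\'eor\`eme 3.4]{Bo}.
\item[(F2)] In a real or complex $\Z/m\Z$-graded semisimple Lie algebra ($m=1$ is allowed), every nonzero nilpotent $e$ of degree $1$ lies in an $\fsl_2$-triple $(h,e,f)$ of degrees $0,1,-1$. Two such triples with the same $e$ are conjugate under the connected group of the degree zero subalgebra. See \cite[Chapters 3 and 9]{CM}, \cite[Theorem 1]{Vi} and \cite[Theorem 2.1]{Le}.
\item[(F3)] (Malcev) Two $\fsl_2$-triples in a complex reductive Lie algebra with the same $h$ are conjugate under the adjoint group \cite[Section 3.4]{CM}.
\item[(F4)] In a compact connected group with simply connected derived group, the centraliser of a torus is connected and has simply connected derived group.
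\end{itemize}
By (F1) and the polar decomposition, $G_0^c$, $G$, $G^\vee$ are the fixed groups of $\varphi$, $\sigma$, $\varphi\sigma$. Hence $H=(G^c)^D$ and $H/H^\circ\cong U^D/(U^D)^\circ$.

\begin{example}\label{exso}
Let $n_0,\dots,n_3\geq1$ have sum $n$, and let $\g^c=\so_n(\C)$ and $U=\mathrm{Spin}(n)$. Put $\varphi(x)=J_1xJ_1$ and $\sigma(x)=J_2\bar xJ_2$, where
\[J_1=\diag(I_{n_0},I_{n_1},-I_{n_2},-I_{n_3}),\qquad J_2=\diag(I_{n_0},-I_{n_1},I_{n_2},-I_{n_3}).\]
This gives the symmetric pair
\[\g\cong\so(n_0+n_2,n_1+n_3),\qquad \g_0\cong\so(n_0,n_1)\oplus\so(n_2,n_3).\]
The groups $U^\varphi$ and $U^\sigma$ are connected and contain the kernel of $U\to\SO(n)$. So they are the full preimages of the connected centralisers of $J_1$ and $J_2$. Thus the image of $U^D$ consists of the elements of $\prod_c\mathrm O(n_c)$ whose four determinants are equal. If all $n_c=2$, then $H^\circ$ acts on $\g_1$ as $(\SL_2(\R))^4$ acts on $(\R^2)^{\otimes4}$. We call this the \emph{STU pair}.\exdone
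\end{example}

\section{Nilpotent orbits from equivariant homomorphisms}\label{sechom}

\noindent We first pass from nilpotent elements to homomorphisms $\SU_2\to U$. For $m=2$ this step is due to Sekiguchi \cite{Se1}; see also \cite{SV} and \cite[Section 4]{DGRT}. We use the same letter for a homomorphism and its complexified differential.

Let $(h_0,e_0,f_0)$ be the standard basis of $\fsl_2(\C)$, and put
\[r=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=\langle r,j\rangle\leq\SU_2.\]
Then $r^m=j^2=(rj)^2=-1$. There is a surjection $B\to D$, $b\mapsto\bar b$, with $\bar r=\varphi$, $\bar j=\sigma$ and kernel $\{\pm1\}$. To each $d\in\Delta$ we attach a lift $b_d\in B$, an element $\xi_d\in\mathfrak{su}_2$ with $b_d\in\exp(\R\xi_d)$, and a subspace of $\g^c$:
\[\begin{array}{c|c|c|c|c}
d&b_d&\xi_d&\fv_{\langle d\rangle}&\text{label}\\\hline
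\varphi&r&ih_0&\g_1^c&\gamma\\
\sigma&j&e_0-f_0&\g&\beta\\
\varphi\sigma&rj&\zeta e_0-\zeta^{-1}f_0&\zeta^{-1}\g^\vee&\beta^\vee
\end{array}\]
We also put $\fv_{\{1\}}=\g^c$ and $\fv_D=\g_1$. The latter is the intersection of the three spaces in the table.

In this section $A$ is one of the groups $\{1\}$, $D$, or $\langle d\rangle$ with $d\in\Delta$, and $\tilde A$ is its preimage in $B$. A homomorphism $\psi\colon\SU_2\to G^c$ is \emph{$A$-equivariant} if $\bar b(\psi(q))=\psi(bqb^{-1})$ for all $b\in\tilde A$ and $q\in\SU_2$.

\begin{lemma}\label{polar}
Let $\psi,\psi'\colon\SU_2\to U$ be homomorphisms, and let $g=u\exp Y$ be a polar decomposition. If $g\psi g^{-1}=\psi'$, then $u\psi u^{-1}=\psi'$ and $\psi(\SU_2)$ fixes $Y$.
\end{lemma}

\begin{proof}
Compare the polar decompositions of the two sides of $g\psi(q)=\psi'(q)g$.
\end{proof}

\begin{proposition}\label{bij}
Let $\Gamma$ be an open subgroup of $(G^c)^A$. The map $\psi\mapsto\psi(e_0)$ induces a bijection from the $(\Gamma\cap U)$-classes of $A$-equivariant homomorphisms $\SU_2\to U$ to the nilpotent $\Gamma$-orbits in $\fv_A$.
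\end{proposition}

\begin{proof}
Let $\psi\colon\SU_2\to G^c$ map $(h_0,e_0,f_0)$ to $(h,e,f)$. Conjugation by $j$ is complex conjugation on $\SU_2$. Hence equivariance under $\varphi$ says that the triple has degrees $0,1,-1$, equivariance under $\sigma$ says that it lies in $\g$, and equivariance under $\varphi\sigma$ says that $(h,\zeta e,\zeta^{-1}f)$ lies in $\g^\vee$. By (F2), the nilpotent $\Gamma$-orbits in $\fv_A$ correspond to the $\Gamma$-classes of $A$-equivariant homomorphisms $\SU_2\to G^c$.

For such a $\psi$, the compact group $\psi(\SU_2)\rtimes A$ fixes a point $\exp(Y)U$ of $G^c/U$, with $Y\in i\fu$. Then $A$ fixes $Y$, so $\exp Y\in\Gamma$, and $\exp(-Y)\psi\exp(Y)$ has image in $U$. Finally, if two homomorphisms into $U$ are conjugate under $u\exp Y\in\Gamma$, then $u\in\Gamma\cap U$ and Lemma \ref{polar} applies.
\end{proof}

\begin{definition}
Let $e\in\g_1$ be nilpotent, and let $\psi\colon\SU_2\to U$ be $D$-equivariant with $\psi(e_0)\in He$. The \emph{$\gamma$-, $\beta$- and $\beta^\vee$-labels} of $e$ are the $U^d$-orbits of $\psi(\xi_d)\in\fu^d$ for $d=\varphi,\sigma,\varphi\sigma$.
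\end{definition}

Since $U^d$ is connected, a label amounts to a point of a closed Weyl chamber of $\fu^d$. This is a weighted Dynkin diagram, together with a central component if $\fu^d$ is not semisimple. The first two labels are those of \cite[Section 6]{DGRT}.

For an $A$-equivariant $\psi\colon\SU_2\to U$ we define $\rho_\psi\colon\tilde A\to U\rtimes D$ by
\begin{equation}\label{rho}
\bar b=\psi(b)\rho_\psi(b).
\end{equation}
Equivariance says that $\rho_\psi(b)$ centralises $\psi(\SU_2)$, and it follows that $\rho_\psi$ is a homomorphism. For a single automorphism this untwisting is a familiar device; we will apply it to all of $D$.

\begin{lemma}\label{descent}
Let $\psi,\psi'\colon\SU_2\to U$ be $A$-equivariant, and let $0\neq\xi\in\mathfrak{su}_2$. Suppose that some $v\in U$ satisfies $v\rho_{\psi'}v^{-1}=\rho_\psi$ and $\Ad(v)\psi'(\xi)=\psi(\xi)$. Then $\psi$ and $\psi'$ are $U^A$-conjugate.
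\end{lemma}

\begin{proof}
Both $\psi$ and $v\psi'v^{-1}$ map into the compact group $K=Z_U(\rho_\psi(\tilde A))$. They agree on $\xi$, which is $\SU_2$-conjugate to a multiple of $ih_0$. By (F3) and Lemma \ref{polar} they are $K$-conjugate. So some $w\in U$ conjugates $\psi'$ to $\psi$ and $\rho_{\psi'}$ to $\rho_\psi$. By \eqref{rho}, $w$ commutes with $A$.
\end{proof}

\section{Conjugacy of dihedral groups}\label{secdih}

\noindent Homomorphisms into a compact group that are conjugate element by element need not be conjugate \cite{La}. We need two situations where they are. The first, Proposition \ref{sc}, is close to Matsuki's description of double cosets for two involutions \cite{Ma} and to the connectedness theorems for group valued moment maps \cite{AMM,Me}. We claim no novelty for it, but give a direct proof.

Let $N$ be a compact, connected, simply connected Lie group on which $D$ acts. Let $\fn$ be its Lie algebra, and give $N\rtimes D$ the bi-invariant metric defined by the negative of the Killing form. Fix $a\in D$ and a maximal abelian subalgebra $\ft$ of $\fn^a$. On a joint eigenspace of $a$ and $\ft$ in $\fn\otimes\C$, the element $\exp(X)a$ with $X\in\ft$ acts as a scalar $\lambda\exp(i\alpha(X))$, where $\alpha\in\ft^*$. For $\alpha\neq0$, the affine hyperplanes on which this scalar is $1$ are called \emph{walls}. The fixed algebra of $\exp(X)a$ has $\ft$ as a maximal abelian subalgebra, and it equals $\ft$ exactly when $X$ lies on no wall. The components of the complement of the walls are the \emph{alcoves}. They are bounded because $\fn$ has trivial centre. The next lemma is classical.

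\begin{lemma}\label{alcove}
If $X,X'$ lie in the closure of one alcove, and $\exp(X)a$ and $\exp(X')a$ are $N$-conjugate, then $X=X'$.
\end{lemma}

\begin{proof}
Let $W$ be the group of maps $Y\mapsto\Ad(g)Y+Y_0$ of $\ft$, where $g\in N$ normalises $\ft$, $Y_0\in\ft$, and $gag^{-1}=\exp(Y_0)a$. It permutes the walls. By the conjugacy of maximal tori in the centraliser of $\exp(X')a$, we have $X'\in WX$. The Weyl group of the centraliser of $\exp(Y)a$, for $Y$ on a wall, shows that $W$ contains the reflection in that wall. These reflections generate an affine reflection group $W_0$, and each closed alcove meets each $W_0$-orbit exactly once \cite[VI.1]{Br}.

It remains to show $W=W_0$. As $W_0$ is transitive on alcoves, consider $w\in W$ stabilising an alcove. It fixes the barycentre $Y$, so the corresponding $g$ centralises $\exp(Y)a$. By (F1) this centraliser is $\exp\ft$. Thus $w$ is a translation with a fixed point, and $w=1$.
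\end{proof}

\begin{proposition}\label{sc}
Put $s=\varphi\sigma$ and $t=\sigma$. Let $s',t'\in N\rtimes D$ be such that $s'$, $t'$, $s't'$ are $N$-conjugate to $s$, $t$, $st$, respectively. Then the pair $(s',t')$ is $N$-conjugate to $(s,t)$.
\end{proposition}

\begin{proof}
We may assume $t'=t$. The $N$-class $\Sigma$ of $s$ is compact and totally geodesic: its geodesics through $p$ are the curves $\exp(xY)p=\exp(xY/2)\,p\exp(-xY/2)$ with $\Ad(p)Y=-Y$. Replace $s'$ by a point of its $N^t$-orbit that is closest to $s$ in $\Sigma$. Let $s_x=\exp(xY)s$, $0\leq x\leq1$, be a shortest geodesic in $\Sigma$ from $s$ to $s'$. We show that $Y=0$.

This geodesic realises the distance between the $N^t$-orbits of $s$ and $s'$, so it is perpendicular to the first of them. For $X\in\fn^t$ this gives $0=\langle Y,X-\Ad(s)X\rangle=2\langle Y,X\rangle$. Hence $\Ad(t)Y=-Y$, and $a=st$ fixes $Y$.

Let $0<x<1$, and let $\fn_x$ be the fixed algebra of $s_xt=\exp(xY)a$. It contains $Y$, and it is $t$-stable because $t$ inverts $s_xt$. We claim that $Y$ is central in $\fn_x$. Let $k\in N$ commute with $s_x$ and $t$. Follow the geodesic from $s$ to $s_x$, and then follow its conjugate by $k$ from $s_x$ to $ks'k^{-1}$. This path again has minimal length, so it has no corner, and $\Ad(k)Y=Y$. Thus $\ad Y$ kills the $(+1)$-eigenspace of $t$ in $\fn_x$. It maps the $(-1)$-eigenspace into the $(+1)$-eigenspace, so $(\ad Y)^2=0$ on $\fn_x$. The claim follows because $\ad Y$ is semisimple.

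Choose $\ft\subseteq\fn^a$ containing $Y$. By the claim, if $xY$ with $0<x<1$ lies on a wall belonging to $\alpha$, then $\alpha(Y)=0$. So every wall meeting the open segment from $0$ to $Y$ contains it, and $0$ and $Y$ lie in one closed alcove. Since $\exp(Y)a=s't$ is conjugate to $a$, Lemma \ref{alcove} gives $Y=0$.
\end{proof}

If $D$ acts on a group $Z$, then a \emph{cocycle} is a map $c\colon D\to Z$ with $c(dd')=c(d)\,d(c(d'))$. We say that $c$ is \emph{trivial at $d$} if $c(d)=z\,d(z)^{-1}$ for some $z\in Z$, that is, if $c(d)d$ is $Z$-conjugate to $d$ in $Z\rtimes D$. It is a \emph{coboundary} if one $z$ serves for all $d$.

\begin{proposition}\label{levi}
Let $D$ act on a compact connected Lie group $Z$ whose derived group $N$ is simply connected. Assume that $D$ permutes a basis of the character group of $Z$. Then a cocycle $c\colon D\to Z$ that is trivial at each $d\in\Delta$ is a coboundary.
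\end{proposition}

\begin{proof}
The map $d\mapsto c(d)d$ is a homomorphism, so the set of elements at which $c$ is trivial is closed under powers and conjugation. Hence it is all of $D$.

The basis identifies $S=Z/N$ with $(S^1)^I$ for a finite $D$-set $I$, where $d(x)_{dk}=x_k$ for $x\in S$ and $k\in I$. Write $c(d)_k$ for the coordinates of the image of $c(d)$ in $S$. Triviality at $d$ gives $c(d)_k=1$ whenever $dk=k$. Therefore, with $k$ running over orbit representatives in $I$, the rule $x_{dk}=c(d)_{dk}$ gives a well-defined $x\in S$. The cocycle identity yields $x_{dl}=c(d)_{dl}\,x_l$ for all $d\in D$ and $l\in I$, so the image of $c(d)$ is $x\,d(x)^{-1}$. Replacing $c(d)$ by $z^{-1}c(d)d(z)$ for a lift $z$ of $x$, we may assume that $c$ has values in $N$.

Now write $c(d)=z_d\,d(z_d)^{-1}$. The image of $z_d$ lies in $S^d$. This group is connected, being a product of one circle for each $d$-orbit in $I$. Hence it is the image of $(Z^d)^\circ$. After multiplying $z_d$ on the right by an element of $Z^d$, we have $z_d\in N$. Proposition \ref{sc}, applied to $s'=c(s)s$ and $t'=c(t)t$, completes the proof.
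\end{proof}

\section{Separating real nilpotent orbits}\label{secsep}

\noindent The centraliser of an $\fsl_2$-triple can be disconnected, and Proposition \ref{levi} need not apply to it. The key point is that, by Lemma \ref{descent}, it is enough to work in the centraliser of $h$ alone.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). By Proposition \ref{bij} we may assume $e=\psi(e_0)$ and $e'=\psi'(e_0)$ with $D$-equivariant $\psi,\psi'\colon\SU_2\to U$. Put $\rho=\rho_\psi$ and $\rho'=\rho_{\psi'}$. By the same proposition, (b) is equivalent to the following statement:
\begin{equation}\label{local}
\text{for each $d\in\Delta$ there is $u_d\in U^d$ with $u_d\psi'u_d^{-1}=\psi$.}
\end{equation}
This implies (c). Conversely, let $v\in U^d$ map $\psi'(\xi_d)$ to $\psi(\xi_d)$. Then $v$ conjugates $\psi'(b_d)$ to $\psi(b_d)$, and hence $\rho'(b_d)$ to $\rho(b_d)$. As $b_d$ generates the preimage of $\langle d\rangle$ in $B$, Lemma \ref{descent} yields $u_d$. So it remains to deduce (a) from \eqref{local}.

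Put $h=\psi(h_0)$ and $Z=Z_U(ih)$. By (F4), $Z$ is connected with simply connected derived group. The group $\rho(B)$ fixes $ih$ and so normalises $Z$. The element $\rho(-1)=\exp(\pi ih)$ is central in $Z$. Hence conjugation by $\rho(B)$ defines an action of $D=B/\{\pm1\}$ on $Z$.

This action permutes a basis of the character group of $Z$. Indeed, choose a maximal torus $T\leq Z$ and positive roots of $U$ such that $h$ is dominant. The fundamental weights of $U$ belonging to simple roots $\alpha$ with $\alpha(h)>0$ form a basis of the characters of $Z$. An automorphism of $U$ fixing $ih$ can be composed with conjugation by an element of $Z$ so that it preserves $T$ and the positive roots of $Z$. This does not change its action on the characters of $Z$. The composite preserves all positive roots of $U$, and therefore permutes the basis.

Let $\rho''=u_\varphi\rho'u_\varphi^{-1}$. Both $\rho$ and $\rho''$ lift $B\to D$, centralise $\psi(\SU_2)$, and send $-1$ to $\psi(-1)$. So
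\[c(\bar b)=\rho''(b)\rho(b)^{-1}\]
is a well-defined cocycle $D\to Z$ for the above action. By \eqref{local} and \eqref{rho} we have $u_d\rho'(b_d)u_d^{-1}=\rho(b_d)$. Thus $u_\varphi u_d^{-1}$, which lies in $Z$, conjugates $\rho(b_d)$ to $\rho''(b_d)$. This says that $c$ is trivial at each $d\in\Delta$.

By Proposition \ref{levi} there is $z\in Z$ with $\rho''=z\rho z^{-1}$. The element $v=z^{-1}u_\varphi$ conjugates $\rho'$ to $\rho$ and $\psi'(ih_0)$ to $\psi(ih_0)$. Lemma \ref{descent} now shows that $\psi$ and $\psi'$ are conjugate under $U^D\leq H$. This proves (a).

If $m$ is odd, then $\varphi\sigma=d\sigma d^{-1}$ for some $d\in D$. By equivariance, $d(u_\sigma)$ serves as $u_{\varphi\sigma}$ in \eqref{local}. So the third condition follows from the second.
\end{proof}

\begin{remark}
A group of automorphisms of $\g$ that preserves each $\g_k$ permutes the labels. If it contains $\Ad(H)$, then by Theorem \ref{main} its nilpotent orbits in $\g_1$ correspond to its orbits on the triples of labels that occur. Subgroups of $H$ are treated in Section \ref{secsplit}.
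\end{remark}

\begin{example}
For fourvectors of $\R^8$ we have $m=2$ and $G_0^c=\SL_8(\C)/\{\pm1\}$. Here $H$ is generated by the image of $\SL_8(\R)$ and the scalar $i$, which acts trivially. So the three labels separate the $258$ nonzero nilpotent $\SL_8(\R)$-orbits found in \cite{DGS}. For trivectors of $\R^9$, as in \cite{BGL}, we have $m=3$ and $H=\SL_9(\R)$, and the labels $\gamma$ and $\beta$ suffice.\exdone
\end{example}

\begin{example}
Nilpotency is needed in Theorem \ref{main}. Let $\g=\fsl_4(\R)$, let $\varphi$ be conjugation by $\diag(I_2,-I_2)$, and put
\[x=\begin{pmatrix}0&I_2\\ \diag(1,-1)&0\end{pmatrix},\qquad g=\diag(-1,1,1,1),\qquad x'=gxg^{-1}.\]
The block diagonal matrices commuting with $x$ are the matrices $\diag(y,y)$ with $y$ diagonal. Their determinant $\det(y)^2$ can be $-1$ over $\C$, but not over $\R$. So $x$ and $x'$ are conjugate under $G_0^c$, but not under $H$.

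The eigenvalues of $x$ are $\pm1,\pm i$. Having a simple real eigenvalue, $x$ commutes with a real matrix of determinant $-1$, so $x$ and $x'$ are $G$-conjugate. Finally, $G^\vee=kGk^{-1}$ for $k=\diag(i,i,1,1)$, which commutes with $g$. The same argument for the real matrix $k^{-1}(ix)k$ shows that $x$ and $x'$ are $G^\vee$-conjugate.\exdone
\end{example}

\section{Listing real nilpotent orbits}\label{seclist}

\subsection{The triples that occur}
Fix a nilpotent $G^c$-orbit $\OO\subseteq\g^c$ and a homomorphism $\psi_0\colon\SU_2\to U$ with $\psi_0(e_0)\in\OO$. Let $C=Z_U(\psi_0(\SU_2))$; this is the compact form of the reductive centraliser of $\OO$.

Let $d\in\Delta$, and let $\OO_d$ be a $(G^c)^d$-orbit in $\OO\cap\fv_{\langle d\rangle}$. These orbits are the possible values of the corresponding label, and they are known from the classifications for complex gradings and for real forms. By Proposition \ref{bij} we can choose a $\langle d\rangle$-equivariant $\psi\colon\SU_2\to U$ with $\psi(e_0)\in\OO_d$, and $u\in U$ with $u\psi u^{-1}=\psi_0$. Define $\CC(\OO_d)\subseteq U\rtimes D$ to be the $C$-conjugacy class of $u\rho_\psi(b_d)u^{-1}$.

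This class does not depend on the choices, because $\psi$ is unique up to $U^d$-conjugacy and $u$ is unique up to $C$. It also determines $\OO_d$: by \eqref{rho}, an element of $U$ conjugating one pair $(\psi,\rho_\psi(b_d))$ to another commutes with $d$.

\begin{theorem}\label{exist}
The intersection $\OO_\varphi\cap\OO_\sigma\cap\OO_{\varphi\sigma}$ is nonempty if and only if
\[\CC(\OO_{\varphi\sigma})\subseteq\CC(\OO_\varphi)\,\CC(\OO_\sigma).\]
In that case it is a single $H$-orbit. Every $H$-orbit in $\OO\cap\g_1$ arises exactly once in this way.
\end{theorem}

\begin{proof}
The intersection is $H$-stable and lies in $\g_1$. If it is nonempty, then it contains $\psi(e_0)$ for a $D$-equivariant $\psi\colon\SU_2\to U$. The identity $\rho_\psi(rj)=\rho_\psi(r)\rho_\psi(j)$ gives the inclusion.

Conversely, take $a_d\in\CC(\OO_d)$ with $a_\varphi a_\sigma=a_{\varphi\sigma}$, and put $y_d=\psi_0(b_d)a_d$. By \eqref{rho}, $y_d$ is $U$-conjugate to $d$. Since the $a_d$ centralise $\psi_0(\SU_2)$, we have $y_\varphi y_\sigma=y_{\varphi\sigma}$. Proposition \ref{sc}, with $N=U$, gives one $u\in U$ such that $uy_du^{-1}=d$ for all $d\in\Delta$. Then $\psi=u\psi_0u^{-1}$ is $D$-equivariant and $\rho_\psi(b_d)=ua_du^{-1}$. Hence $\psi(e_0)$ lies in all three orbits. The remaining assertions follow from Theorem \ref{main}.
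\end{proof}

\begin{example}
Let $(\g,\g_0)=(E_{8(8)},\so(8,8))$, so that all three groups $U^d$ have type $D_8$. Let $\OO$ be the even orbit $E_8(a_7)$. It has $C\cong S_5$, and it contains three real orbits of $\g$ \cite[Chapters 8 and 9]{CM}. So each label takes three values. As $U\rtimes D\cong U\times D$, these values correspond to the classes of the identity, of a transposition $x$, and of a double transposition $y$. Of the $27$ triples, exactly $(1,1,1)$, $(y,y,y)$ and the permutations of $(1,x,x)$, $(1,y,y)$, $(x,x,y)$ satisfy the criterion. Thus $\OO\cap\g_1$ consists of eleven $H$-orbits.\exdone
\end{example}

\subsection{Open subgroups of $H$}\label{secsplit}

\begin{lemma}\label{pi0}
The group $H/H^\circ$ is an elementary abelian $2$-group. If $m=2$ and $\g$ is simple, then it has order at most $2$.
\end{lemma}

\begin{proof}
Let $\tau$ be an involution of a compact connected group $K$, and lift it to the universal cover $\tilde K$. This cover is the product of a simply connected compact group and a vector group, so $\tilde K^\tau$ is connected by (F1). The homomorphism $K^\tau\to H^1(\Z/2\Z,\pi_1K)$, $g\mapsto\tilde g^{-1}\tau(\tilde g)$, has as kernel the image of $\tilde K^\tau$, which is $(K^\tau)^\circ$. Its target is killed by $2$, and is cyclic if $\pi_1K$ is cyclic. For the first claim take $(K,\tau)=(U^\varphi,\sigma)$. For the second take $(U^\sigma,\varphi)$, and use that $\pi_1(U^\sigma)=\pi_1(G)$ is cyclic for simple $\g$ \cite[Theorem 1]{Se2}.
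\end{proof}

Fix a $D$-equivariant $\psi\colon\SU_2\to U$ with triple $(h,e,f)$, put $\rho=\rho_\psi$, and let $\varepsilon\colon H/H^\circ\to\{\pm1\}$ be a character. We must decide whether $\varepsilon$ is trivial on the stabiliser of $e$. We do this without computing the stabiliser.

The group $R=Z_U(\rho(r))$ is connected by (F1), is $\sigma$-stable, and contains $\psi(\SU_2)$. Its complexified Lie algebra is
\[\mathfrak r^c=\bigoplus\nolimits_{k\in\Z}\{y\in\g_k^c\mid[h,y]=2ky\};\]
compare the $\Z$-graded algebras used in \cite{Vi,Le}. Choose a central extension $\hat R\to R$ by a torus, with an involution lifting $\sigma$, such that $[\hat R,\hat R]$ is simply connected and $\hat R^\sigma\to R^\sigma$ is onto.

The standard construction of a $z$-extension provides such a group. Let $\tilde R$ be the product of $Z(R)^\circ$ and the universal cover of $[R,R]$. Let $\iota$ embed the kernel $F$ of $\tilde R\to R$ in a torus $T$, and put
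\[\hat R=(\tilde R\times T\times T)/\{(x,\iota(x),\iota(\sigma x))\mid x\in F\},\]
where $\sigma$ swaps the two copies of $T$. Then $\tilde R$ embeds in $\hat R$, and the kernel $T\times T$ of $\hat R\to R$ has trivial first cohomology for $\sigma$. This gives both properties.

Let $\hat\psi\colon\SU_2\to\hat R$ be the lift of $\psi$, and let $L=Z_{\hat R}(ih)$. This group is connected and $\sigma$-stable. Its image in $U$ commutes with $\psi(r)$ and $\rho(r)$, hence with $\varphi$. So $L^\sigma$ maps into $H$, and $\varepsilon$ defines a character of $L^\sigma$. Choose a maximal torus of $L$ and positive roots of $\hat R$ such that $h$ is dominant.

\begin{lemma}\label{chi}
There is a character $\chi$ of $L$ that extends $\varepsilon|_{L^\sigma}$ and is a dominant weight of $\hat R$. Every such $\chi$ satisfies $\chi\circ\sigma=\chi^{-1}$.
\end{lemma}

\begin{proof}
By (F4) and (F1), $[L,L]^\sigma$ is connected. So $\varepsilon$ factors through the image of $L^\sigma$ in the torus $L/[L,L]$, and hence extends to $L$. Let $\eta$ be the determinant of $L$ on the sum of the positive $h$-eigenspaces in $\mathfrak r^c$. This space is $\sigma$-stable, so $\eta=\pm1$ on $L^\sigma$. Also, $\eta$ is positive on the simple coroots not belonging to $L$. Multiplying the extension by a large even power of $\eta$ therefore makes it dominant. The last claim holds because $L$ is connected and the differential of $\chi$ vanishes on all $X+\sigma X$.
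\end{proof}

Let $\ell\in\Z_{\geq0}$ be the value of the differential of $\chi$ at $h$, and define
\[Q=\{g\in L\mid\sigma(g)=\hat\psi(j)g\hat\psi(j)^{-1}\},\qquad V=\{y\in\fu^{\rho(B)}\otimes\C\mid[h,y]=2y\}.\]
The image of $Q$ commutes with $\rho(B)$ and $h$, so $Q$ acts on $V$. Let $\mu(\varepsilon)$ be the multiplicity of $\chi|_Q$ in $\Sym^{\ell/2}V$, with $\mu(\varepsilon)=0$ if $\ell$ is odd.

\begin{theorem}\label{split}
We have $\mu(\varepsilon)=1$ if $\varepsilon$ is trivial on $Z_H(e)$, and $\mu(\varepsilon)=0$ otherwise. Consequently, for $H^\circ\leq G_0\leq H$, the orbit $He$ is the union of exactly
\[\sum\nolimits_{\varepsilon\colon H/G_0\to\{\pm1\}}\mu(\varepsilon)\]
orbits of $G_0$. For $g,g'\in H$, the elements $ge$ and $g'e$ are $G_0$-conjugate if and only if $\varepsilon(g)=\varepsilon(g')$ for all these $\varepsilon$ with $\mu(\varepsilon)=1$.
\end{theorem}

\begin{proof}
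By (F2) and Lemma \ref{polar}, $Z_H(e)$ meets the same components of $H$ as the centraliser of $\psi$ in $U^D$. This centraliser lies in $R^\sigma$. The stabiliser $Q_e$ of $e\in V$ in $Q$ fixes $h$ and $e$, hence $f$, and so it is the centraliser of $\hat\psi$ in $\hat R^\sigma$. It therefore maps onto the centraliser of $\psi$ in $U^D$. As $\chi=\varepsilon$ on $Q_e$, we must decide whether $\chi$ is trivial on $Q_e$.

The Lie algebra $\fq$ of $Q$ maps onto the centraliser of $ih$ in $\fu^{\rho(B)}$. Hence $[\fq\otimes\C,e]=V$ by the representation theory of $\fsl_2$. So the orbit of $e$ under the complexification $Q^c=Q\exp(i\fq)$ is Zariski open in $V$. By the argument of Lemma \ref{polar}, the stabiliser of $e$ in $Q^c$ is the complexification of $Q_e$. Thus $\chi$ is trivial on $Q_e$ if and only if there is a nonzero rational function $p$ on $V$ with
\[p(gy)=\chi(g)p(y)\qquad(g\in Q),\]
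and such a $p$ is unique up to a scalar. We show that $p$ is necessarily a homogeneous polynomial of degree $\ell/2$.

Consider the irreducible $\hat R$-module of highest weight $\chi$. Its top $h$-eigenspace is a line $\C w_+$ with eigenvalue $\ell$, on which $L$ acts by $\chi$. Its $(-\ell)$-eigenspace is spanned by $w_-=\hat\psi(j)^{-1}w_+$. For $g\in Q$, Lemma \ref{chi} gives
\[gw_-=\hat\psi(j)^{-1}\sigma(g)w_+=\chi(g)^{-1}w_-.\]
The space $V$ lies in $[\mathfrak r^c,\mathfrak r^c]$ and so acts on the module. Define a homogeneous polynomial $P$ of degree $\ell$ on $V$ by $y^\ell w_-=P(y)w_+$. Then $P(e)\neq0$, and $P(gy)=\chi(g)^2P(y)$ for $g\in Q$. So $p^2/P$ is constant on the open orbit. A rational function whose square is a polynomial is itself a polynomial. This proves the claim on $p$, and hence the first assertion. The others follow from Lemma \ref{pi0}.
\end{proof}

\section{Classification results}\label{sectab}

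\noindent We return to the pairs of Example \ref{exso}. Here the orbits can be listed by the usual method for classical groups, namely by decomposing the natural module. Let $\mathbf e_0,\dots,\mathbf e_3$ be the standard basis of $\Z^4$, with sum $\one$. We use two kinds of symbols, each with a vector:
\[\begin{array}{lll}
[k]_c&(k\geq1\text{ odd},\ 0\leq c\leq3):&\frac{k-s}{4}\one+s\,\mathbf e_c,\quad\text{where }s=(-1)^{(k-1)/2},\\[1ex]
{[k,k]}&(k\geq2\text{ even}):&\frac k2\one.
\end{array}\]
A \emph{diagram} is a multiset of symbols whose vectors have sum $(n_0,\dots,n_3)$.

\begin{proposition}\label{orth}
The nilpotent elements of $\g_1$ are partitioned into $H$-stable sets indexed by the diagrams. Let $S\leq\mathbb F_2^4$ be spanned by the vectors of the symbols of a diagram, reduced modulo $2$. The corresponding set consists of $2^{4-\dim S}$ orbits of $H^\circ$, and of $2^{4-\dim(S+\mathbb F_2\one)}$ orbits of $H$.
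\end{proposition}

\begin{proof}
The matrices $J_1,J_2$ make $\R^n$ a module for the Klein four-group $D$, in which the characters $\chi_0,\dots,\chi_3$ of $D$ have multiplicities $n_0,\dots,n_3$. A $D$-equivariant homomorphism $\SU_2\to U$ is the same as an extension of this module to an orthogonal module for $\SU_2\rtimes D$. Two of them are conjugate under $\prod_c\mathrm O(n_c)$ exactly when the modules are isomorphic.

Here $B$ is the quaternion group, and $\SU_2\rtimes D\cong(\SU_2\times B)/\langle(-1,-1)\rangle$, with $\bar b$ corresponding to $(b,b)$. Let $V_k$ be the irreducible $\SU_2$-module of dimension $k$. The irreducible modules of the quotient are $V_k\otimes\chi_c$ for odd $k$, and $V_k\otimes\C^2$ for even $k$. All have real type. An element $\bar b\neq1$ has trace $s\chi_c(\bar b)$ on the former and trace $0$ on the latter. So their restrictions to $D$ are given by the vectors above, and the isomorphism classes of extensions correspond to the diagrams.

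The stabiliser of an extension is the product of the orthogonal groups of its multiplicity spaces. The image of a reflection in one factor in the component group $\mathbb F_2^4$ of $\prod_c\mathrm O(n_c)$ is the vector of the corresponding symbol. Thus the stabiliser has image $S$. By Example \ref{exso}, the groups $(U^D)^\circ$ and $U^D$ have images $0$ and $\mathbb F_2\one$. Now apply Proposition \ref{bij}.
\end{proof}

Take $(n_0,\dots,n_3)=(q,2,2,2)$ with $q\geq2$. This is the series
\[\g=\so(q+2,4),\qquad\g_0=\so(q,2)\oplus\so(2,2),\]
which starts with the STU pair. A diagram is determined by its symbols with $k>1$. Their vector sum $(v_0,\dots,v_3)$ must satisfy $v_0\leq q$ and $v_1,v_2,v_3\leq2$, and the rest is filled with symbols $[1]_c$. Table \ref{tab} lists all possibilities for nonzero orbits. There $a,b\in\{1,2,3\}$ with $a<b$ when both appear. An entry $x,y$ gives the numbers of $H^\circ$-orbits and of $H$-orbits, summed over all choices of $a$ and $b$.

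\begin{table}[ht]
\caption{Nonzero nilpotent orbits for $(\so(q+2,4),\ \so(q,2)\oplus\so(2,2))$}\label{tab}
\centering
\begin{tabular}{c|c|c|c||c|c|c|c}
symbols&$v_0$&$q>v_0$&$q=v_0$&symbols&$v_0$&$q>v_0$&$q=v_0$\\\hline
$[3]_0$&0&1, 1&--&$[2,2][2,2]$&2&4, 4&8, 8\\
$[3]_0[3]_0$&0&4, 4&--&$[3]_a[2,2]$&2&6, 6&12, 12\\
$[2,2]$&1&1, 1&--&$[3]_a[3]_a$&2&6, 6&12, 12\\
$[3]_a$&1&3, 3&--&$[3]_a[3]_b$&2&3, 3&6, 6\\
$[5]_a$&1&6, 3&--&$[5]_a[3]_a$&2&12, 6&24, 12\\
$[7]_0$&1&8, 4&--&$[5]_0[3]_0$&2&4, 4&8, 4\\
$[3]_0[2,2]$&1&4, 4&--&$[9]_0$&3&8, 4&8, 4\\
$[3]_0[3]_a$&1&6, 6&--&$[5]_0[2,2]$&3&4, 4&4, 4\\
$[5]_0$&2&1, 1&2, 1&$[5]_0[3]_a$&3&6, 6&6, 6\\
$[7]_a$&2&12, 6&24, 12&$[3]_1[3]_2[3]_3$&3&2, 1&2, 1\\
$[4,4]$&2&8, 4&16, 8&$[5]_0[5]_0$&4&4, 4&8, 4
\end{tabular}
\end{table}

Adding the entries gives the following numbers of nonzero nilpotent orbits:
\[\begin{array}{c|cccc}
&q=2&q=3&q=4&q\geq5\\\hline
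H^\circ&145&109&117&113\\
H&101&81&85&85
\end{array}\]
The first column recovers both counts of \cite{DGRT}. By Theorem \ref{main}, the $101$ orbits are exactly the triples of labels that occur for the STU pair.

For $q=2$, the elements of Jordan type $(3,3,1,1)$ form $4+6+12+6=28$ orbits, under $H$ as well as under $H^\circ$. For this type there are only five $\gamma$-labels and five $\beta$-labels \cite[Section 7]{DGRT}, so the third label cannot be omitted. Four of these orbits share the labels $\gamma^{(6;5)}$ and $\beta^{(6;5)}$. In \cite{DGRT} they are separated by signatures of tensors and numbered $\delta^{(1)},\dots,\delta^{(4)}$. Theorem \ref{main} gives this numbering an intrinsic meaning: after multiplication by $i$, the four orbits lie in four different adjoint orbits of $\g_0\oplus i\g_1$.

\end{document}
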